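\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\mathcal{O}_\prec}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{{\bm\alpha}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
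\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the functional CLT]{A Short Proof of the Functional Central Limit Theorem for Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Functional central limit theorem, Mesoscopic fluctuations, Eigenstate Thermalization Hypothesis, Cumulant expansion}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Schr\"oder proved that, for a Wigner matrix $W$ and a bounded deterministic matrix $A$, the fluctuation of $\Tr f(W)A$ splits into three independent Gaussian modes on every scale above the eigenvalue spacing. We give a short proof of their theorem, for the same ensembles and test functions, uniformly up to the spectral edges and with the same rate for all moments. The only random matrix input is the classical local law for a single resolvent. We use no diagrammatic expansion, no hierarchy of local laws, no flow and no comparison argument. One lemma on the cumulant expansion yields first the Eigenstate Thermalization Hypothesis and then the central limit theorem.
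\end{abstract}

\maketitle

\section{Introduction}

The linear eigenvalue statistics $\Tr f(W)$ of an $N\times N$ Wigner matrix $W$ have Gaussian fluctuations of order one. They carry no information on the eigenvectors $\bm u_i$, which become visible once $f(W)$ is tested against a deterministic matrix $A$:
\begin{equation}\label{LN}
L_N(f,A):=\Tr f(W)A-\E\Tr f(W)A,\qquad \Tr f(W)A=\sum_{i=1}^N f(\lambda_i)\av{\bm u_i,A\bm u_i}.
\end{equation}
The functional central limit theorem (CLT) of Cipolloni, Erd\H{o}s and Schr\"oder \cite[Theorem~2.4]{FCLT} describes \eqref{LN} for test functions living on any scale $\eta$ between the eigenvalue spacing and one. The tracial, the traceless diagonal and the off-diagonal parts of $A$ give three asymptotically independent Gaussians. In the bulk, the last two are smaller than the first by a factor $\sqrt\eta$.

This factor is the difficulty of the theorem, since the classical local law for the resolvent $G=(W-z)^{-1}$ does not detect it. The proof in \cite{FCLT} uses averaged and isotropic local laws for products such as $GAG$, which rest on the Feynman diagram expansion of the companion paper \cite{ETH}. Such laws were later obtained from a hierarchy of inequalities for averaged and isotropic chains of all lengths \cite{Opt}, and from the characteristic flow followed by Green function comparison \cite{Edge}. Here we prove the functional CLT directly from the single resolvent law.

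We explain the idea for $z$ in the bulk, with $\eta=\Im z$. Write $G=\abs{G}^{1/2}V\abs{G}^{1/2}$ with $V$ unitary. A product of resolvents and deterministic matrices is then built from unitaries and blocks $\abs{G}^{1/2}A\abs{G}^{1/2}$. For traceless $A$, we track only one property of such a block: its Hilbert--Schmidt norm is of order $\sqrt N$. This gives, up to factors $N^\epsilon$,
\[
\abs{(GAG)_{ab}}\lesssim\min\{\sqrt N,1/\eta\}=q\,\eta^{-1/2},\qquad q:=\min\{N\eta,1/\eta\}^{1/2}.
\]
The isotropic two-resolvent law would remove the factor $q$, which can be as large as $N^{1/4}$. We show that it need not be removed. In the cumulant expansion, the Schwarz inequality absorbs $q$ in all terms except one type of third order term. That term is a bilinear form in two vectors of diagonal entries, and an operator norm bound controls it. The resulting Lemma~\ref{lem:main} is used twice. First it shows that the Hilbert--Schmidt bound improves itself, and therefore holds. Then it gives Wick's recursion for the moments of \eqref{LN}.

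The edges require no further expansion. With $\rho$ the local density of states, $\Im G/\rho$ obeys the same bounds as a bulk resolvent at distance $\eta\rho$ from the real axis. So we let these matrices take part in all estimates, and we write $f(W)$ as a superposition of them.

Section~\ref{sec:main} states the theorem and discusses earlier work. Section~\ref{sec:ll} contains the cumulant lemma and the few averaged local laws that we need. In Section~\ref{sec:clt} we prove the CLT for superpositions of resolvents, and in Section~\ref{sec:f} we pass to general test functions. Appendix~\ref{sec:app} converts our formulas for the limit into those of \cite{FCLT}.

\subsection*{Notations and conventions}
For a matrix $B$ we write $\av B=N^{-1}\Tr B$ and $\abs B=(B^*B)^{1/2}$. Its operator norm is $\norm B$, and $\norm B_\HS^2=\Tr B^*B$. Its transpose, diagonal part, off-diagonal part and traceless part are $B^t$, $B_\rd$, $B_\od$ and $\mathring B=B-\av B$. A \emph{bounded matrix} is deterministic with $\norm B\lesssim1$. A \emph{bounded combination} is a sum of $\cO(1)$ terms with deterministic coefficients of size $\cO(1)$.

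For a random variable $X$ and a deterministic $\Psi>0$ we write $X\prec\Psi$, or $X=\Op(\Psi)$, if $\norm X_{L^p}\le C_{p,\delta}N^\delta\Psi$ for all $p<\infty$ and $\delta>0$, uniformly in all parameters that are not fixed. This relation is stable under products, maxima over polynomially many terms, and integration against deterministic measures. If $\abs X/\Psi$ is at most a power of $N$, it is the usual stochastic domination. It then suffices to check it on an event of \emph{very high probability}, that is, of probability $1-\cO(N^{-C})$ for every $C$.

\section{Main result}\label{sec:main}

\begin{assumption}\label{ass}
The matrix $W=W^*$ has independent entries $w_{ab}$, $a\le b$. The law of $\sqrt Nw_{ab}$ is that of a real or complex variable $\chi_\od$ for $a<b$, and that of a real variable $\chi_\rd$ for $a=b$. These two variables do not depend on $N$, are centred and have finite moments of all orders. Moreover $\E\abs{\chi_\od}^2=1$ and $\sigma:=\E\chi_\od^2\in[-1,1]$.
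\end{assumption}

We set $\kappa_4:=\E\abs{\chi_\od}^4-2-\sigma^2$ and $\wt w_2:=\E\chi_\rd^2-1-\sigma$. Averages with respect to the semicircle law and the arcsine law on $[-2,2]$ are denoted by $\av{\cdot}_\scl$ and $\av\cdot_{1/\scl}$. The Stieltjes transform $m=m(z)$ of the semicircle law satisfies $z=-m-1/m$ and $\abs m<1$, and we put $\rho(z):=\abs{\Im m(z)}/\pi$.

\subsection{The functional CLT}
Fix $K\ge1$, and let $g$ be real valued with $\supp g\subset[-K,K]$ and $\norm g_{H^2}\le K$. For $0\le a<1$ and a possibly $N$-dependent $E\in[-2,2]$ let
\begin{equation}\label{f}
\eta:=N^{-a},\qquad f(x):=g\Bigl(\frac{x-E}{\eta}\Bigr),\qquad
\rho_N:=\begin{cases}\rho(E+\ii\eta),&a>0,\\1,&a=0,\end{cases}\qquad C_N:=\frac1{\eta\rho_N}.
\end{equation}
Recall that $\rho_N^2\sim2-\abs E+\eta$. The limit is expressed through the Chebyshev coefficients
\[
t_k(f):=\frac1\pi\int_0^\pi f(2\cos\theta)\cos k\theta\dif\theta,\qquad
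u_k(f):=\frac2\pi\int_0^\pi f(2\cos\theta)\sin((k+1)\theta)\sin\theta\dif\theta.
\]
For traceless $A,A'$ define
\begin{align}
\cE(f)&:=\sum_{k\ge1}\sigma^kt_{2k}+\wt w_2t_2+\kappa_4t_4,\label{E}\\
V_\tr(f)&:=\sum_{k\ge1}k(1+\sigma^k)t_k^2+\wt w_2t_1^2+2\kappa_4t_2^2,\label{Vtr}\\
V(f;A,A')&:=\sum_{k\ge1}\bigl(\av{AA'}+\sigma^k\av{A(A')^t}\bigr)u_k^2+\av{A_\rd A'_\rd}\bigl(\wt w_2u_1^2+\kappa_4u_2^2\bigr).\label{V}
\end{align}
Since $\wt w_2\ge-1-\sigma$ and $\kappa_4\ge-1-\sigma^2$, both $V_\tr(f)$ and $V(f;A,A^*)$ are non-negative. Let $\xi_\tr$ be a real centred Gaussian of variance $V_\tr(f)$. Let $\xi(A)$ be an independent centred Gaussian family, linear in the traceless matrix $A$, with
\[
\overline{\xi(A)}=\xi(A^*),\qquad \E\xi(A)\xi(A')=C_NV(f;A,A').
\]

\begin{theorem}[Functional CLT {\cite[Theorem 2.4]{FCLT}}]\label{thm}
Let $W$ satisfy Assumption~\ref{ass}, let $f$ be as in \eqref{f} with $C_N\le N$, and let $A_1,\dots,A_n$ be bounded traceless matrices. For every polynomial $\Phi$ and every $\delta>0$,
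\begin{equation}\label{clt}
\E\Phi\Bigl(L_N(f,I),\bigl(\sqrt{C_N}L_N(f,A_j)\bigr)_{j\le n}\Bigr)
=\E\Phi\bigl(\xi_\tr,(\xi(A_j))_{j\le n}\bigr)+\cO\Bigl(N^\delta\sqrt{C_N/N}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{means}
\E\Tr f(W)=N\av f_\scl+\cE(f)+\cO\Bigl(N^\delta\sqrt{C_N/N}\Bigr),\qquad
\E\Tr f(W)A_j=\cO\bigl(N^{-1/2+\delta}\bigr).
\end{equation}
The implicit constants depend only on $\Phi$, $\delta$, $K$, $\max_j\norm{A_j}$ and the laws of $\chi_\od,\chi_\rd$. In particular, they do not depend on $E$.
\end{theorem}

For a general bounded $A$, take for the $A_j$ the matrices $\mathring A_\rd$, $A_\od$ and their adjoints. The form \eqref{V} vanishes when one argument is diagonal and the other is off-diagonal. Hence the three modes $L_N(f,I)$, $\sqrt{C_N}L_N(f,\mathring A_\rd)$ and $\sqrt{C_N}L_N(f,A_\od)$ are approximated, in all joint moments, by the independent Gaussians $\xi_\tr$, $\xi(\mathring A_\rd)$ and $\xi(A_\od)$. This is the formulation of \cite{FCLT}. The lower bounds on $\av{\abs{\mathring A_\rd}^2}$ and $\av{\abs{A_\od}^2}$ assumed there are not needed for \eqref{clt}.

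\subsection{Related earlier results}
The CLT for $\Tr f(W)$ has a long history. We refer to \cite{LP,Shch} for the macroscopic scale, to \cite{HK,He,LaSo,LSX} for mesoscopic scales, and to \cite{EK} for recent non-Gaussian corrections. General $A$ were treated by Lytova \cite{Lyt} for real matrices on the macroscopic scale. Reker \cite{Reker} extended the CLT of \cite{FCLT} to alternating products of several functions of $W$ and several deterministic matrices, again by means of multi-resolvent local laws.

Several of our tools are borrowed. The cumulant expansion entered random matrix theory in \cite{KKP}. Its recursive use for high moments comes from \cite{HK,LS,HKR}, and it was applied to chains of resolvents in \cite{Opt}. The underline notation and the idea of a self-improving bound on $\av{\Im GA\Im GA^*}$, to which longer chains are reduced by the Schwarz inequality, are from \cite{ETH}. The control of $\abs G$ by imaginary parts appears in \cite{Opt}, and chains containing $\Im G$ are used near the edge in \cite{ETH,Edge}. The logarithmic cost of triangular truncation is classical \cite{KP}, and Poisson kernels were used for linear statistics in \cite{Shch,SW}. Our Wick recursion removes the traceless factors first, as in \cite{FCLT}.

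The contribution of this paper is Lemma~\ref{lem:main}, by which both the self-improving bound and the Wick recursion close without any isotropic law for products of resolvents. The local laws obtained on the way are not meant to improve on known ones; \eqref{b} below is weaker than the optimal bound of \cite{Opt}. We do not discuss the supplementary results of \cite{FCLT} on sharp cut-offs and on several scales at once.

\section{Local laws for products of resolvents}\label{sec:ll}

Let $G(z):=(W-z)^{-1}$, and abbreviate $G_i=G(z_i)$, $m_i=m(z_i)$. Throughout this section $\epsilon>0$ and $D\ge5$ are fixed, and spectral parameters satisfy $\abs{\Re z},\abs{\Im z}\le D$. Our input is the following result of \cite{EYY,KY,BEKYY}; see \cite{HKR,EKS} for versions that cover all of Assumption~\ref{ass}.

\begin{proposition}[Single resolvent local law]\label{prop:ll}
With very high probability $\norm W\le3$. For $y:=\abs{\Im z}\ge N^{-1+\epsilon}$ and deterministic unit vectors $\bm x,\bm y$,
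\[
\av{G-m}\prec\frac1{Ny},\qquad \av{\bm x,(G-m)\bm y}\prec\sqrt{\frac{\rho(z)}{Ny}}+\frac1{Ny}.
\]
\end{proposition}

\subsection{Letters, words and regular matrices}
Choose a \emph{scale} $\ell\in[N^{-1+\epsilon},1]$ and set
\[
L:=N\ell,\qquad q:=\min\{L,1/\ell\}^{1/2}.
\]

\begin{definition}
A \emph{letter} at scale $\ell$ is one of the following matrices, or its transpose:
\[
G(z)\ \text{ with }\abs{\Im z}\ge\ell,\qquad\qquad P=\frac{\Im G(z)}{\varrho}\ \text{ with }\frac{\rho(z)}D\le\varrho\le1\text{ and }\varrho\,\Im z\ge\ell.
\]
For a letter $R$ we put $m_R:=m(z)$ in the first case and $m_R:=\Im m(z)/\varrho$ in the second. A bounded matrix $A$ is \emph{regular} if, uniformly in letters $R,R'$,
\begin{equation}\label{reg}
\norm[\big]{\abs R^{1/2}A\abs{R'}^{1/2}}_\HS\prec\sqrt N.
\end{equation}
A \emph{word} is a product $U=R_1B_1R_2\cdots B_{n-1}R_n$ of $1\le n\lesssim1$ letters, where each $B_j$ is either $\ell I$ or $N^{-1/2}$ times a regular matrix. A \emph{statistic} is a function $S=\sqrt\ell\,\Tr UA$ with $U$ a word and $A$ regular.
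\end{definition}

Letters, words and regular matrices are closed under transposes and adjoints. By Proposition~\ref{prop:ll}, every letter satisfies
\begin{equation}\label{letter}
\norm R\le\frac1\ell,\qquad\abs{m_R}\lesssim1,\qquad\av{R-m_R}\prec\frac1L,\qquad\av{\bm x,(R-m_R)\bm y}\prec\frac1{\sqrt L}.
\end{equation}
On the event $\norm W\le3$ we have the operator inequality
\begin{equation}\label{dyadic}
\abs{G(x\pm\ii y)}\lesssim\sum_{j\ge0:\ 2^jy\le D}\Im G(x+\ii2^jy).
\end{equation}
Indeed, for an eigenvalue $\lambda$ it suffices to keep a term with $2^jy\sim\abs{\lambda-x-\ii y}$. Thus every $\abs R$ is dominated by a sum of $\cO(\log N)$ positive letters, and \eqref{letter} gives, for deterministic $\bm x$,
\begin{equation}\label{half}
\norm[\big]{\abs R^{1/2}\bm x}\prec\norm{\bm x},\qquad\norm[\big]{\abs R^{1/2}}_\HS\prec\sqrt N,\qquad\norm[\big]{\abs R^{1/2}}\le\ell^{-1/2}.
\end{equation}
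In particular, \emph{$\sqrt\ell B$ is regular for every bounded $B$}.

Letters are normal, so $R=\abs R^{1/2}V\abs R^{1/2}$ with $V$ unitary. The matrices $B_j$ in a word satisfy $\norm{\abs R^{1/2}B_j\abs{R'}^{1/2}}\prec1$. For regular $A$, the matrix in \eqref{reg} has operator norm $\Op(\min\{\sqrt N,1/\ell\})$. Hence, for words $U,U'$ and regular $A$, there are letters $R,R'$ such that
\begin{equation}\label{fact}
\begin{aligned}
U&=\abs R^{1/2}V\abs{R'}^{1/2},&&\norm V\prec1,\\
Q:=\sqrt\ell\,UAU'&=\abs R^{1/2}V\abs{R'}^{1/2},&&\norm V\prec q,\quad\norm V_\HS\prec\sqrt L.
\end{aligned}
\end{equation}
The symbol $Q$ always denotes a matrix of this form. For bounded $B$ and regular $A,A'$ we conclude that
\begin{equation}\label{basic}
(UB)_{ab}\prec1,\qquad Q_{ab}\prec q,\qquad\norm{UB}_\HS+\norm Q_\HS\prec\sqrt{N/\ell},\qquad\av{UAU'A'}\prec1.
\end{equation}
The first three bounds follow from \eqref{half} and \eqref{fact}. The last uses \eqref{reg} for both $A$ and $A'$.

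To pass from $G$ to $P$ we use the operation $\Im_z\phi:=(\phi(z)-\phi(\bar z))/2\ii$, in which all other arguments of $\phi$ stay fixed. We have $\varrho^{-1}\Im_zG=P$, $\varrho^{-1}\Im_zm=m_P$, and
\begin{equation}\label{leibniz}
\Im_z(\phi\psi)=(\Im_z\phi)\psi(z)+\phi(\bar z)\,\Im_z\psi.
\end{equation}
So if an expression is multilinear in several copies of $G(z)$ and $m(z)$, then $\varrho^{-1}\Im_z$ turns it into a sum of expressions of the same form. In each of them, one copy is replaced by $P$ or $m_P$, and the preceding copies are evaluated at $\bar z$. Consequently, \emph{multilinear estimates that hold for all letters are preserved by $\varrho^{-1}\Im_z$}.

We regard all quantities as rational functions of the $N^2$ entries of $W$. We write $\partial_{ab}$ for the partial derivatives and $\partial_\Delta$ for the derivative in the direction of a matrix $\Delta$. The gradient $\nabla S$ is defined by $\partial_\Delta S=\Tr\Delta\nabla S$. Since $\partial_\Delta G=-G\Delta G$ and $\partial_\Delta P=-P\Delta G(z)-G(\bar z)\Delta P$, a derivative cuts a word at one of its letters into two words:
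\begin{equation}\label{cut}
\partial_\Delta U=-\sum U'\Delta^\#U'',\qquad\Delta^\#\in\{\Delta,\Delta^t\}.
\end{equation}
In particular, the gradient of a statistic is a bounded combination of matrices $Q$.

\subsection{The cumulant expansion}
Let $\wt W$ be an independent copy of $W$, with expectation $\wt\E$. For a matrix valued function $F$ set
\[
\Tr\un{WF}:=\Tr WF-\wt\E\Tr\wt W\partial_{\wt W}F.
\]
Write $\kappa(ab,\ba)$ for the joint cumulant of $w_{ab}$ and the entries listed in $\ba\in\{ab,ba\}^k$. It is $\cO(N^{-(k+1)/2})$. The cumulant expansion reads
\begin{equation}\label{cum}
\E w_{ab}\Psi=\sum_{k=1}^{k_0}\sum_{\ba\in\{ab,ba\}^k}\frac{\kappa(ab,\ba)}{k!}\E\partial_\ba\Psi
+\cO\Bigl(N^{-1-k_0/2}\max_{\abs\ba=k_0+1}\norm[\Big]{\sup_{0\le s\le1}\abs{\partial_\ba\Psi(W_s)}}_{L^2}\Bigr),
\end{equation}
where $W_s$ is $W$ with $w_{ab}$ and $w_{ba}$ multiplied by $s$. The formula is exact for polynomials of degree $k_0$ in $w_{ab},w_{ba}$, and Taylor's theorem gives the error.

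Our functions $\Psi$ are polynomials in entries and traces of matrices $UB$, or integrals of such. By \eqref{cut}, in each term of $\partial_\ba\Psi$ all factors are entries of single resolvents, except for a number of factors that does not depend on $k_0$. The exceptional factors are bounded by powers of $N$. The resolvent entries of $W_s$ are $\Op(1)$, simultaneously for all $s$, by the resolvent identity and $w_{ab}\prec N^{-1/2}$. So for a large fixed $k_0$ the error in \eqref{cum} is $\cO(N^{-3})$.

Let $\Phi$ be a polynomial in scalar functions $S_1,S_2,\dots$, with partial derivatives $\Phi_{j_1\dots j_r}$. Apply \eqref{cum} to $\Psi=F_{ba}\Phi$ and sum over $a,b$. The chain rule gives
\begin{equation}\label{expansion}
\E\bigl[\Tr\un{WF}\;\Phi\bigr]=\sum_{k=1}^{k_0}\sum_{r=0}^k\sum_{j_1,\dots,j_r}\E\bigl[\Gamma_{k,r}(F;S_{j_1},\dots,S_{j_r})\,\Phi_{j_1\dots j_r}\bigr]+\cO(N^{-1}).
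\end{equation}
Here $\Gamma_{1,0}:=0$, because the underline removes this term, and otherwise
\[
\Gamma_{k,r}(F;S_1,\dots,S_r):=\sum_{a,b}\sum_{\ba\in\{ab,ba\}^k}\frac{\kappa(ab,\ba)}{k!}\sum\partial_{\ba_0}F_{ba}\prod_{i=1}^r\partial_{\ba_i}S_i.
\]
The inner sum runs over the ways of dividing the $k$ derivatives into a possibly empty group $\ba_0$ and $r$ non-empty groups, the latter ordered by their first elements.

The leading terms will be the following. For $F=G_1B$ and $S=\Tr G_2A$, so that $\nabla S=-G_2AG_2$, put
\begin{equation}\label{gamma}
\begin{split}
\gamma_0(F)&:=-\kappa_4m_1^4\av B,\\
\gamma_1(F;S)&:=\av{F\nabla S}+\sigma\av{F(\nabla S)^t}+\wt w_2m_1\av{B_\rd\nabla S}+\kappa_4m_1^2m_2\av[\big]{(B_\rd+\av B)\nabla S}.
\end{split}
\end{equation}
We extend these definitions linearly in $F$ and in $S$.

\begin{lemma}\label{lem:main}
\begin{enumerate}
\item[(i)] Suppose that $\partial_\ba F_{ba}\prec\sqrt\ell$ for all $\ba$, that $\partial_\ba S_i\prec\ell^{-1/2}$ for all non-empty $\ba$, and that $\norm{\nabla S_i}_\HS\prec\sqrt{N/\ell}$. Then $\Gamma_{k,r}\prec L^{-1/2}$ whenever $k\ge4$ or $r\ge2$. These hypotheses hold if $F=\sqrt\ell\,UB$ with $B$ bounded and the $S_i$ are statistics.
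\item[(ii)] If $F=\sqrt\ell\,UB$ with $B$ regular and the $S_i$ are statistics, then $\Gamma_{k,r}\prec1$ for all $k,r$.
\item[(iii)] If $F=\sqrt\ell\,RB$ and $S=\sqrt\ell\,\Tr R'A$, with untransposed letters $R,R'$, bounded $B$ and regular $A$, then
\[
\sum_{k\le3}\Gamma_{k,0}(F)=\gamma_0(F)+\Op(L^{-1/2}),\qquad\sum_{k\le3}\Gamma_{k,1}(F;S)=\gamma_1(F;S)+\Op(L^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (i). At least $2r-k$ of the factors $\partial_{\ba_i}S_i$ are first derivatives, and $N^{-2}\sum_{a,b}\abs{\partial_{ab}S_i}^2\prec1/L$. Let $j:=\max\{r-k+2,0\}\le2$. If $k\ge4$ or $r\ge2$, then there are at least $j$ first derivatives, and $k+j\ge4$. We apply the Schwarz inequality to $j$ of them and bound all other factors pointwise. As $r-j\le k-2$,
\[
\Gamma_{k,r}\prec N^{(3-k)/2}\ell^{(1-r+j)/2}L^{-j/2}\le L^{(3-k-j)/2}\le L^{-1/2}.
\]

Now let $F=\sqrt\ell\,UB$ and let $S$ be a statistic. By \eqref{cut}, $\partial_\ba F_{ba}$ is $\sqrt\ell$ times a sum of products of entries of matrices of the type $UB$. Likewise $\partial_\ba S$ is a sum of products of entries of words and exactly one entry of a matrix $Q$. Since $\sqrt\ell\,q\le1$, the hypotheses of (i) follow from \eqref{basic}. For (ii) and (iii) it remains to consider $k\le3$ and $r\le1$.

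\smallskip\noindent\emph{Case $k=1$.} We have
\[
\Gamma_{1,1}=\av{F\nabla S}+\sigma\av{F(\nabla S)^t}+\wt w_2\av{F_\rd\nabla S}.
\]
In (ii), the first two terms are bounded combinations of traces $\av{(U'\ell U)BU''A}$ with $A,B$ regular. These are $\Op(1)$ by \eqref{basic}, and the third term is $\Op(\sqrt\ell\,q)$. In (iii), we replace $(RB)_{aa}$ by $m_RB_{aa}$ in the third term, at the cost $\sqrt\ell\,qL^{-1/2}\le L^{-1/2}$. This gives the first three terms of $\gamma_1$.

\smallskip
For $k=2,3$ the terms with $a=b$ contribute $\Op(N^{-1/2}\sqrt\ell\,q)$, so we may drop or restore them freely. The rest is a bounded combination of sums
\begin{equation}\label{mono}
N^{-(k+1)/2}\sqrt\ell\sum_{a<b}Z_0Z_1\cdots Z_k
\end{equation}
and of such sums over $a>b$. The two ranges must be kept apart, since $\chi_\od$ and $\overline{\chi_\od}$ may have different cumulants. Each $Z_i$ is an $aa$, $bb$, $ab$ or $ba$ entry of a matrix of type $UB$ or $Q$, and at most one is of type $Q$. Each of the indices $a,b$ occurs $k+1$ times. In (iii), all words are single letters.

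\smallskip\noindent\emph{Case $k=2$.} Suppose first that all three entries are off-diagonal. We use the Hilbert--Schmidt bound on two of them, including the one of type $Q$ if there is one. This gives $N^{-3/2}\sqrt\ell\cdot N/\ell=L^{-1/2}$.

Otherwise, up to exchanging $a$ and $b$, the summand is $v_aH_{ab}v'_b$, where $\bm v,\bm v'$ are vectors of diagonal entries and $H=\abs R^{1/2}V\abs{R'}^{1/2}B$ as in \eqref{fact}. To remove the constraint on $a,b$ we write
\[
\bm1(a<b)=\int_0^1e^{2\pi\ii(a-b)\theta}\varphi(\theta)\dif\theta,\qquad\varphi(\theta):=\sum_{j=1}^Ne^{2\pi\ii j\theta},\qquad\int_0^1\abs\varphi\lesssim\log N,
\]
and absorb the phases into $\bm v$ and $\bm v'$. The unrestricted sum satisfies
\begin{equation}\label{bilinear}
\abs[\Big]{\sum_{a,b}v_aH_{ab}v'_b}\le\norm[\big]{\abs R^{1/2}\overline{\bm v}}\,\norm V\,\norm[\big]{\abs{R'}^{1/2}B\bm v'}\prec q\,\frac N\ell.
\end{equation}
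Here we used $\norm{\abs R^{1/2}\overline{\bm v}}\le\sqrt{N/\ell}\,\norm{\bm v}_\infty$ and its analogue for $\bm v'$. Of the three quantities $\norm{\bm v}_\infty$, $\norm V$, $\norm{\bm v'}_\infty$, one is $\Op(q)$ and the other two are $\Op(1)$. So \eqref{mono} is $\Op(qL^{-1/2})$, and $q\le\sqrt L$ gives the bound required in (ii).

In (iii), at least one of the two vectors does not come from a matrix $Q$. Say this is $\bm v'$; the other case is identical. By \eqref{letter}, $\bm v'$ is the sum of a deterministic vector of norm $\cO(\sqrt N)$ and a vector of norm $\Op(\sqrt{N/L})$. Hence \eqref{half} gives
\[
\norm[\big]{\abs{R'}^{1/2}B\bm v'}\prec\sqrt N+\sqrt{\frac N{\ell L}}\le\frac2q\sqrt{\frac N\ell}.
\]
This cancels the factor $q$ in \eqref{bilinear}, and \eqref{mono} is $\Op(L^{-1/2})$.

\smallskip\noindent\emph{Case $k=3$.} The pointwise bounds show that \eqref{mono} is $\Op(\sqrt\ell\,q)$, which finishes (ii). If some entry is off-diagonal, the Schwarz inequality improves this to $\Op(\sqrt\ell\,qL^{-1/2})$. So in (iii) only products of four diagonal entries matter. Counting row and column indices shows that they occur only for the three orderings $\ba$ of $(ab,ba,ba)$, for which $\kappa(ab,\ba)=\kappa_4/N^2$. For $r=0$ they come from $\partial_{ab}\partial_{ba}^2F_{ba}$, and for $r=1$ from $2\,\partial_{ba}F_{ba}\,\partial_{ab}\partial_{ba}S$. For $F=G_1B$ and $S=\Tr G_2A$ their contributions are, respectively,
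\begin{gather*}
-\frac{\kappa_4}{N^2}\sum_{a,b}(G_1)_{bb}^2(G_1)_{aa}(G_1B)_{aa},\\
\frac{\kappa_4}{N^2}\sum_{a,b}(G_1)_{bb}(G_1B)_{aa}\bigl[(\nabla S)_{aa}(G_2)_{bb}+(G_2)_{aa}(\nabla S)_{bb}\bigr].
\end{gather*}
The formulas for general letters follow by \eqref{leibniz}. We replace every entry that is not of type $Q$ by its deterministic value from \eqref{letter}. With the normalisation of (iii), the error is $\Op(\sqrt\ell\,qL^{-1/2})$. What remains are the $\kappa_4$ terms of \eqref{gamma}.
\end{proof}

\begin{corollary}\label{cor:moment}
Let $S$ be a constant plus a bounded combination of statistics. Let $F$ be a bounded combination of matrices $\sqrt\ell\,UA$ with $A$ regular. If $S=\Tr\un{WF}+\Op(\Theta)$ for some $\Theta\ge1$, then $S\prec\Theta$.
\end{corollary}

\begin{proof}
The conjugate $\overline S$ has the same form as $S$. Use \eqref{expansion} with $\Phi=S^{p-1}\overline S{}^p$. By Lemma~\ref{lem:main}(ii) and H\"older's inequality, $\norm S_{L^{2p}}^{2p}\prec\Theta\,(1+\norm S_{L^{2p}})^{2p-1}$ for every fixed $p$.
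\end{proof}

\subsection{Averaged local laws}
For any matrix $B$ that does not depend on $\wt W$,
\begin{equation}\label{Sigma}
\Sigma[B]:=\wt\E\wt WB\wt W=\av B+\frac\sigma NB^t+\frac{\wt w_2}NB_\rd,\qquad
\wt\E\wt WB\wt W^t=\sigma\av B+\frac1NB^t+\frac{\wt w_2}NB_\rd.
\end{equation}
The equation for $m$ gives $G-m=-m(W+m)G$. Hence, for any matrix valued function $T$,
\begin{equation}\label{sce}
\Tr(G-m)T=m\Bigl[-\Tr\un{WGT}+\Tr(\Sigma[G]-m)GT-\wt\E\Tr\wt WG\,\partial_{\wt W}T\Bigr].
\end{equation}

\begin{proposition}[Traceless observables]\label{prop:traceless}
Let $A,A'$ be bounded and traceless. Then $A$ is regular, and for any fixed number of letters $R_1,\dots,R_n$,
\begin{align}
\Tr R_1\cdots R_nA&\prec\ell^{1/2-n},&&n\ge1,\label{a}\\
\av{(R_1-m_{R_1})A'R_2\cdots R_nA}&\prec\ell^{2-n}L^{-1/2},&&n\ge2.\label{b}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $\Lambda\ge1$ is such that $A/\Lambda$ is regular for all bounded traceless $A$. This is true for $\Lambda=\ell^{-1/2}$. Put $\hat A:=A/\Lambda$ and
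\[
T:=B_1R_2\cdots B_{n-1}R_n\hat A,\qquad B_1\in\Bigl\{\ell I,\frac{A'}{\Lambda\sqrt N}\Bigr\},\qquad B_2=\dots=B_{n-1}=\ell I,
\]
with $T:=\hat A$ for $n=1$. We prove by induction on $n$ that
\begin{equation}\label{claim}
S:=\sqrt\ell\,\Tr(R_1-m_{R_1})T\prec1,\qquad\text{and}\qquad\sqrt\ell\,\Tr R_1T\prec1\ \text{ if all }B_j=\ell I.
\end{equation}
The second bound follows from the first, by $\Tr\hat A=0$ if $n=1$ and by the induction hypothesis if $n\ge2$. For the first bound we may assume that $R_1$ is untransposed, since $W^t$ also satisfies Assumption~\ref{ass} and has the same letters.

For $n\ge2$ we have $\norm{\hat AB_1}\lesssim\sqrt\ell$, so $\hat AB_1$ is regular. By cyclicity, $\sqrt\ell\,\Tr T$ is then a statistic, and it is $\Op(L)$ by the first bound in \eqref{basic}. Thus, for every $n$, $S$ is a bounded combination of statistics.

We use \eqref{sce}. If $R_1=P$, we apply $\varrho^{-1}\Im_z$ to it, treating $\Sigma[G]-m$ as one factor in \eqref{leibniz}. By \eqref{cut} and \eqref{Sigma}, there is an $F$ as in Corollary~\ref{cor:moment} such that $S-\Tr\un{WF}$ is a bounded combination of terms of four kinds:
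\[
\sqrt\ell\,\av{(U')^tU''\hat A},\qquad\sqrt\ell\,\av{U'_\rd U''\hat A},\qquad\av{U'}\sqrt\ell\,\Tr U''\hat A,\qquad\av{R-m_R}\sqrt\ell\,\Tr R'T.
\]
The first two are $\Op(1)$ by \eqref{basic}, as $\sqrt\ell I$ is regular. The third arises only from cutting $T$ at one of $R_2,\dots,R_n$. There $U''$ has fewer than $n$ letters, separated by $\ell I$, so this term is $\Op(1)$ by induction. Finally, suppose that $S\prec\Theta$ for all choices of the $n$ letters, which is trivially true with $\Theta$ a power of $N$. Then the fourth term is $\Op((\Theta+L)/L)$, and Corollary~\ref{cor:moment} gives $S\prec1+\Theta/L$. Since $L\ge N^\epsilon$, finitely many repetitions prove \eqref{claim}.

Now take $n=2$ in \eqref{claim}. For all letters $R,R'$ we obtain
\[
\av{RAR'A^*}=m_R\av{R'A^*A}+\Op(\Lambda^2L^{-1/2})\prec1+\Lambda^2L^{-1/2}.
\]
The square of the left side of \eqref{reg} is $\Tr\abs RA\abs{R'}A^*$, which is monotone in $\abs R$ and in $\abs{R'}$. By \eqref{dyadic}, our hypothesis therefore holds with $1+\Lambda L^{-1/4}$ in place of $\Lambda$. After finitely many steps it holds with $\Lambda=1$. Then \eqref{claim} is \eqref{a} and \eqref{b}.
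\end{proof}

\begin{corollary}[Eigenstate Thermalization Hypothesis \cite{ETH}]\label{cor:eth}
For bounded traceless $A$ we have $\max_{i,j}\abs{\av{\bm u_i,A\bm u_j}}\prec N^{-1/2}$.
\end{corollary}

\begin{proof}
Take $\ell=N^{-1+\epsilon}$. On the event $\norm W\le3$, the spectral theorem and the regularity of $A$ give
\[
\max_{i,j}\abs{\av{\bm u_i,A\bm u_j}}^2\le4\ell^2\max_{x,x'\in\ell\mathbf Z\cap[-3,3]}\Tr\bigl[\Im G(x+\ii\ell)\,A\,\Im G(x'+\ii\ell)\,A^*\bigr]\prec N\ell^2.
\]
Since $\epsilon>0$ is arbitrary, the claim follows.
\end{proof}

We also need two resolvents without an observable. Set $M_s=M_s(z_1,z_2):=m_1m_2/(1-sm_1m_2)$.

\begin{proposition}\label{prop:two}
If $\abs{\Im z_i}\ge\ell$ and $\abs{\Re z_i},\abs{\Im z_i}\le D-1$ for $i=1,2$, then
\[
\av{G_1G_2}=M_1+\Op\Bigl(\frac1{N\ell^2}\Bigr),\qquad\av{G_1G_2^t}=M_\sigma+\Op\Bigl(\frac1{N\ell^2}\Bigr).
\]
\end{proposition}

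\begin{proof}
The resolvent identity and the equation for $m$ give
\[
(z_1-z_2)\bigl(\av{G_1G_2}-M_1\bigr)=\av{G_1-m_1}-\av{G_2-m_2}\prec1/L.
\]
This proves the first claim if $\abs{z_1-z_2}\ge\ell/4$. Otherwise we use analyticity in $z_1$ and average over the circle of radius $\ell/2$ around $z_1$, on which the previous case applies at scale $\ell/2$. If $\sigma=1$, then $W^t=W$ and we are done.

In the remaining cases let $U:=\ell G_1G_2^t$ and $S:=N\ell^2(\av{G_1G_2^t}-M_\sigma)$. Up to a constant, $S$ is the statistic $\sqrt\ell\,\Tr U(\sqrt\ell I)$, and we must show that $S\prec1$.

Let $\abs\sigma<1$. Multiply \eqref{sce}, with $G=G_1$ and $T=G_2^t$, by $\ell^2$. The terms that carry a factor $1/N$ from \eqref{Sigma} are averages of products of entries of words, hence $\Op(1)$. Replacing $\av{G_i}$ by $m_i$ also costs $\Op(1)$. What remains is
\[
(1-\sigma m_1m_2)S=-m_1\ell\Tr\un{WU}+\Op(1).
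\]
As $\abs{1-\sigma m_1m_2}\ge1-\abs\sigma$, Corollary~\ref{cor:moment} applies.

Let $\sigma=-1$. Then $\chi_\od$ is purely imaginary, so $W+W^t=2W_\rd$. Multiply this identity by $G_1$ on the left and by $G_2^t$ on the right, and take the trace. Since $(z_1+z_2)M_{-1}=-m_1-m_2$, we find
\[
\frac{z_1+z_2}\ell\,S=2\sum_aw_{aa}U'_{aa}+\Op(1),\qquad U':=\ell G_2^tG_1.
\]
Here $\nabla S$ is a bounded combination of words. Hence $U'_{aa}$, its derivatives and all derivatives of $S$ are $\Op(1)$. The cumulants of $w_{aa}$ are $\cO(1/N)$. So for $\abs{z_1+z_2}\ge\ell/4$, formula \eqref{cum} with $a=b$ yields $\norm S_{L^{2p}}^{2p}\prec(1+\norm S_{L^{2p}})^{2p-1}$, and thus $S\prec1$. For $\abs{z_1+z_2}<\ell/4$ we average over a circle as before.
\end{proof}

\section{CLT for superpositions of resolvents}\label{sec:clt}

From now on $\ell:=\eta\rho_N=1/C_N$ and $L:=N\ell$, so the error that we aim for is $L^{-1/2}$. For a function $h$ and a bounded traceless $A$ let
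\[
X(h,A):=\ell^{-1/2}\Tr h(W)A,\qquad Y(h):=\Tr h(W)-N\av h_\scl.
\]
We consider spectral parameters $z=x+\ii y$ with $\abs{x-E}\le K\eta$ and $0<y\le\eta$, and we write
\[
g_z(\lambda):=\frac1{\lambda-z},\qquad\tau=\tau(z):=\frac\eta y\ge1,\qquad\omega=\omega(z):=\frac m{1-m^2}.
\]
The equation for $m$ gives
\begin{equation}\label{mfacts}
m'=m\omega,\qquad1-\abs m^2=\frac{y\abs m^2}{\Im m},\qquad\frac1{\abs\omega}=\abs{z^2-4}^{1/2}\ge\frac{\Im m}{\abs m^2}.
\end{equation}
In particular $\rho(z)\lesssim\abs{z^2-4}^{1/2}\lesssim\rho_N$. We fix $D\ge K+4$ so large that $\rho(z)\le D\rho_N$.

Since $g_z(\lambda)=m/(1+\lambda m+m^2)$, the generating functions of the Chebyshev polynomials yield
\begin{equation}\label{cheb}
t_k(g_z)=\omega\,(-m)^k,\qquad u_k(g_z)=m\,(-m)^k.
\end{equation}
Define the seminorm
\[
\norm h_*:=\sum_{k\ge1}\abs{t_k(h)}+\Bigl(\sum_{k\ge1}k\abs{t_k(h)}^2\Bigr)^{1/2}+\Bigl(\frac1\ell\sum_{k\ge1}\abs{u_k(h)}^2\Bigr)^{1/2}.
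\]
The linear form $\cE$ and the quadratic forms $V_\tr$ and $C_NV$ are bounded with respect to it. By \eqref{mfacts}, $\abs\omega/(1-\abs m^2)\le1/y$ and $\abs m^2/(1-\abs m^2)\lesssim\rho_N/y$. Summing the geometric series in \eqref{cheb}, we get
\begin{equation}\label{semi}
\norm{\eta g_z}_*\lesssim\tau.
\end{equation}

\begin{theorem}\label{thm:res}
Let $L\ge N^\epsilon$. Let $\mu$ be a real signed measure on $\{\abs{x-E}\le K\eta,\ 1\le\tau\le\sqrt L\}$ with
\begin{equation}\label{mu}
\int\tau^2\bigl(1+\rho_N\abs\omega\bigr)\dif\abs\mu\prec1,
\end{equation}
and let $h:=\eta\int\Im g_z\dif\mu(z)$. Then $Y=Y(h)$ and $X_j=X(h,A_j)$ are $\Op(1)$. Up to errors $\Op(L^{-1/2})$, the joint moments of $Y-\cE(h),X_1,\dots,X_n$ are those of $\xi_\tr,\xi(A_1),\dots,\xi(A_n)$, defined with $h$ in place of $f$.
\end{theorem}

\begin{proof}
We show that for polynomials $\Phi=\Phi(Y,X_1,\dots,X_n)$ and $\phi=\phi(Y)$, and for bounded traceless $A$,
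\begin{align}
\E X(h,A)\,\Phi&=\sum_{j=1}^nC_NV(h;A,A_j)\E\partial_{X_j}\Phi+\Op(L^{-1/2}),\label{wickX}\\
\E(Y-\cE(h))\,\phi&=V_\tr(h)\E\phi'+\Op(L^{-1/2}).\label{wickY}
\end{align}
The coefficients are $\Op(1)$ by \eqref{semi}, and the Gaussian moments obey the same recursions without error. So the claim on the moments follows by induction on the degree.

\smallskip\noindent\emph{Step 1: Scales.}
The matrix $P_z:=\Im G(z)/\rho_N$ is a letter at scale $\ell/\tau$, and
\[
X(h,A)=\int\sqrt\ell\,\Tr P_zA\dif\mu,\qquad Y=\int\ell\Tr(P_z-m_{P_z})\dif\mu.
\]
For an expression that involves one or two spectral parameters, let $\tau_*$ be the largest of their values of $\tau$. We apply Section~\ref{sec:ll} at the scale $\ell_*:=\ell/\tau_*$, for which $L_*:=L/\tau_*\ge N^{\epsilon/2}$. Since $\tau_*\le\tau(z_1)\tau(z_2)$, condition \eqref{mu} shows that \emph{a loss of $\tau_*^2(1+\rho_N\abs{\omega(z_1)})$ in any estimate disappears upon integration}.

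Up to an additive constant, the two integrands above are $\tau_*^{1/2}$ and $\tau_*$ times a statistic at scale $\ell_*$. The regular matrices are $A$ and $\sqrt{\ell_*}I$, respectively. By \eqref{a} and \eqref{letter} the integrands are $\Op(\tau)$, so $X_j,Y\prec1$. They satisfy the derivative bounds of Lemma~\ref{lem:main}(i) at scale $\ell$ with a loss of at most $\tau^{3/2}$. Hence $X_j$ and $Y$ satisfy these bounds without loss.

\smallskip\noindent\emph{Step 2: Proof of \eqref{wickX}.}
Apply $\sqrt\ell\,\rho_N^{-1}\Im_z$ to \eqref{sce} with $T=A$. Besides the underlined term, we obtain a bounded combination of
\[
\sqrt\ell\,\av{R-m_R}\Tr R'A,\qquad\sqrt\ell\,\av{R^tR'A},\qquad\sqrt\ell\,\av{R_\rd R'A}.
\]
These are $\Op(\tau^{3/2}L^{-1/2})$, the first two by \eqref{a} and the last by \eqref{letter} and $\av A=0$. Therefore
\[
X(h,A)=\Tr\un{WF}+\Op(L^{-1/2}),\qquad F:=-\sqrt\ell\int\rho_N^{-1}\Im_z[mG]\,A\dif\mu.
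\]
We use \eqref{expansion}. Since $\partial_\ba F_{ba}\prec\sqrt\ell$, Lemma~\ref{lem:main}(i) disposes of all terms with $k\ge4$ or $r\ge2$. The remaining terms are integrals over at most two spectral parameters. We apply Lemma~\ref{lem:main}(iii) to their integrands at scale $\ell_*$. The losses are $\tau_*^{1/2}$ from $F$, at most $\tau_*$ from the statistic, and $\tau_*^{1/2}$ from $L_*^{-1/2}$, so at most $\tau_*^2$ in total. As $\gamma_0(F)=0$, we get
\[
\E X(h,A)\,\Phi=\E\gamma_1(F;Y)\,\partial_Y\Phi+\sum_j\E\gamma_1(F;X_j)\,\partial_{X_j}\Phi+\Op(L^{-1/2}).
\]

The integrand of $\gamma_1(F;Y)$ is a bounded combination of terms $\ell^{3/2}\av{R_1R_2R_3A}$ and $\ell^{3/2}\av{R_1R_2A_\rd}$. By \eqref{a} it is $\Op(\tau_*^{5/2}/L)$. Since $\tau_*\le\sqrt L$, we conclude that $\gamma_1(F;Y)\prec L^{-1/2}$.

With $A':=A_j$, the integrand of $\gamma_1(F;X_j)$ is $\ell\rho_N^{-2}\Im_{z_1}\Im_{z_2}$ applied to
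\begin{equation}\label{kernel}
m_1\Bigl[\av{G_2A'G_2G_1A}+\sigma\av{G_2^t(A')^tG_2^tG_1A}+(\wt w_2m_1+\kappa_4m_1^2m_2)\av{G_2A'G_2A_\rd}\Bigr].
\end{equation}
For arbitrary letters at scale $\ell_*$ we have
\begin{align*}
\av{R_1A'R_2R_3A}&=m_{R_1}\av{R_2R_3}\av{AA'}+\Op\bigl(\ell_*^{-1}L_*^{-1/2}\bigr),\\
\av{R_1A'R_2A_\rd}&=m_{R_1}m_{R_2}\av{A_\rd A'_\rd}+\Op\bigl(L_*^{-1/2}\bigr).
\end{align*}
In both lines we first used \eqref{b}. Then we used \eqref{a} for the traceless part of $AA'$ in the first line, and \eqref{letter} in the second. By \eqref{leibniz} we may make these replacements in \eqref{kernel}, and the integrand changes by $\Op(\tau_*^{3/2}L^{-1/2})$. Next we apply Proposition~\ref{prop:two} at scale $\eta/\tau_*$, which changes the integrand by $\Op(\ell\rho_N^{-2}\tau_*^2/(N\eta^2))=\Op(\tau_*^2/L)$. In this way \eqref{kernel} becomes
\[
m_1m_2\bigl[M_1\av{AA'}+\sigma M_\sigma\av{A(A')^t}\bigr]+\bigl(\wt w_2m_1^2m_2^2+\kappa_4m_1^3m_2^3\bigr)\av{A_\rd A'_\rd}.
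\]
By \eqref{cheb}, this is \eqref{V} with $u_k(g_{z_1})u_k(g_{z_2})$ in place of $u_k^2$. Since $\ell\rho_N^{-2}=C_N\eta^2$, integration gives $\gamma_1(F;X_j)=C_NV(h;A,A_j)+\Op(L^{-1/2})$. This proves \eqref{wickX}.

\smallskip\noindent\emph{Step 3: Proof of \eqref{wickY}.}
Here we write $Y=\eta\int\Im_z\Tr(G-m)\dif\mu$ and use only the letters $G(z)$, at the scales $\eta/\tau_*$. Solving \eqref{sce} with $T=I$ for $\Tr(G-m)$ gives
\[
\Tr(G-m)=\omega\Bigl[-\Tr\un{WG}+\sigma\av{GG^t}+\wt w_2\av{G_\rd^2}+N\av{G-m}^2\Bigr].
\]
By Propositions~\ref{prop:ll} and~\ref{prop:two}, the last three terms in the bracket add up to $\sigma M_\sigma(z,z)+\wt w_2m^2$, with an error $\Op(N^{-1}y^{-2}+(Ny)^{-1/2})$. Multiplied by $\eta\abs\omega$, this error is $\Op(\rho_N\abs\omega\tau^2L^{-1/2})$, because $\sqrt\eta\lesssim\rho_N$. Hence
\[
Y=\Tr\un{WF}+c+\Op(L^{-1/2}),
\]
where
\[
F:=-\eta\int\Im_z[\omega G]\dif\mu,\qquad c:=\eta\int\Im_z\bigl[\omega\,(\sigma M_\sigma(z,z)+\wt w_2m^2)\bigr]\dif\mu.
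\]

We now argue as in Steps 1 and 2, with $\eta$ in place of $\ell$. The integrand of $F$ carries the extra factor $\sqrt\eta\,\abs\omega\lesssim\rho_N\abs\omega$, which \eqref{mu} allows. Since $N\eta\ge L$, parts (i) and (iii) of Lemma~\ref{lem:main} give
\[
\E Y\phi=(c+\gamma_0(F))\E\phi+\E\gamma_1(F;Y)\,\phi'+\Op(L^{-1/2}).
\]
We have $\gamma_0(-\omega G)=\kappa_4\omega m^4$, so $c+\gamma_0(F)=\cE(h)$ by \eqref{cheb}. With $\omega_i:=\omega(z_i)$, the integrand of $\gamma_1(F;Y)$ is $\eta^2\Im_{z_1}\Im_{z_2}$ applied to
\[
\omega_1\Bigl[\partial_{z_2}\av{G_1G_2}+\sigma\,\partial_{z_2}\av{G_1G_2^t}+(\wt w_2m_1+2\kappa_4m_1^2m_2)\,\partial_{z_2}\av{G_2}\Bigr].
\]
We replace the three traces by $M_1$, $M_\sigma$ and $m_2$, using Propositions~\ref{prop:ll} and~\ref{prop:two} and Cauchy's formula on the circle of radius $\eta/(2\tau_*)$ around $z_2$. As $\tau_*\le\sqrt L$, the resulting error in the integrand is dominated by
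\[
\eta^2\abs{\omega_1}\frac{\tau_*^3}{N\eta^3}=\rho_N\abs{\omega_1}\frac{\tau_*^3}L\le\rho_N\abs{\omega_1}\frac{\tau_*^2}{\sqrt L}.
\]
Since $m'=m\omega$, the replacement produces
\[
\omega_1\omega_2\Bigl[\sum_{k\ge1}k(1+\sigma^k)(m_1m_2)^k+\wt w_2m_1m_2+2\kappa_4m_1^2m_2^2\Bigr].
\]
This is \eqref{Vtr} with $t_k(g_{z_1})t_k(g_{z_2})$ in place of $t_k^2$. Thus $\gamma_1(F;Y)=V_\tr(h)+\Op(L^{-1/2})$, which proves \eqref{wickY}.
\end{proof}

\section{General test functions: Proof of Theorem~\ref{thm}}\label{sec:f}

\subsection{Representation of the test function}
Fix $\lambda\in\mathbf R$, and let $v(y):=\pi^{-1}\int f(x)\Im g_{x+\ii y}(\lambda)\dif x$ be the harmonic extension of $f$, evaluated at $\lambda+\ii y$. Then $v(0+)=f(\lambda)$. Moreover $-v''$ is the harmonic extension of $f''\in L^2$, so it is integrable at $0$. Taylor's formula gives
\[
v(0+)=2v(\eta/2)-v(\eta)+\int_0^\eta\min\{y,\eta-y\}\,v''(y)\dif y.
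\]
In other words, $f=\eta\int\Im g_z\dif\nu(z)$ for the signed measure
\[
\dif\nu:=\frac1{\pi\eta}\Bigl[f(x)\,(2\delta_{\eta/2}-\delta_\eta)(\mathrm dy)-f''(x)\min\{y,\eta-y\}\bm1(0<y<\eta)\dif y\Bigr]\dif x.
\]
It is supported in $\abs{x-E}\le K\eta$, and $\norm f_{L^2}+\eta^2\norm{f''}_{L^2}\lesssim\sqrt\eta$. By the Schwarz inequality in $x$,
\begin{equation}\label{nutail}
\int_{\tau>s}\dif\abs\nu\lesssim s^{-2},\qquad\int_{\tau>s}\tau\dif\abs\nu\lesssim s^{-1},\qquad s\ge1/2.
\end{equation}

Let $\mu$ be the restriction of $\nu$ to $\{\tau\le\sqrt L\}$. On this set $y\ge1/N$, and for such $y$
\[
\rho_N^2\int_{\abs{x-E}\le K\eta}\frac{\mathrm dx}{\abs{z^2-4}}\lesssim\eta\log N.
\]
Indeed, if $2-\abs E\ge2K\eta$, then $\abs{z^2-4}\gtrsim\rho_N^2$ throughout. Otherwise $\rho_N^2\sim\eta$ and the integral is $\cO(\log N)$. Recall that $\abs\omega^2=1/\abs{z^2-4}$. The Schwarz inequality in $x$ now bounds the integral in \eqref{mu} by a constant times $\sqrt{\log N}\,(1+\int_{1/N}^\eta\mathrm dy/y)$. Hence $\mu$ satisfies \eqref{mu}.

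\subsection{Removal of the small scales}
For $s\ge1/2$ let $f_s:=\eta\int_{\tau>s}\Im g_z\dif\nu$, so that $f_{1/2}=f$. We claim that
\begin{equation}\label{tail}
\norm{f_s}_*\lesssim\frac1s,\qquad Y(f_s)\prec\frac1s,\qquad X(f_s,A_j)\prec\frac{\sqrt L}{s^2}+\frac1{s\sqrt L}.
\end{equation}
The first bound follows from \eqref{semi} and \eqref{nutail}. For the second, note that $\Im\Tr(G-m)\prec1/y$ holds for all $0<y\le1$. For $y\ge N^{-1+\epsilon'}$ this is Proposition~\ref{prop:ll}. For smaller $y$ it holds up to a factor $N^{\epsilon'}$, since $y\,\Im\Tr G(x+\ii y)$ is increasing in $y$, and $\epsilon'>0$ is arbitrary. So $Y(f_s)\prec\int_{\tau>s}\tau\dif\abs\nu\lesssim1/s$. The same estimate gives $\eta\,\Im\Tr G\prec L+\tau$. By Corollary~\ref{cor:eth},
\[
\abs{X(f_s,A_j)}\le\ell^{-1/2}\max_i\abs{\av{\bm u_i,A_j\bm u_i}}\int_{\tau>s}\eta\,\Im\Tr G\dif\abs\nu\prec\frac1{\sqrt L}\int_{\tau>s}(L+\tau)\dif\abs\nu,
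\]
and \eqref{nutail} completes the proof of \eqref{tail}.

\begin{proof}[Proof of Theorem~\ref{thm}]
We first show that for every polynomial $\Phi$ and every $\delta>0$,
\begin{equation}\label{final}
\E\Phi\bigl(Y(f)-\cE(f),(X(f,A_j))_j\bigr)=\E\Phi\bigl(\xi_\tr,(\xi(A_j))_j\bigr)+\cO(N^\delta L^{-1/2}).
\end{equation}
Let $\epsilon:=\delta/(1+\deg\Phi)$. By \eqref{tail} with $s=1/2$ we have $\norm f_*\lesssim1$, and all variables in \eqref{final} are $\Op(\sqrt L)$. This already proves \eqref{final} if $1\le L\le N^\epsilon$.

If $L\ge N^\epsilon$, then Theorem~\ref{thm:res} applies to $h=f-f_{\sqrt L}$. By \eqref{tail} with $s=\sqrt L$, passing from $h$ to $f$ changes each of $X$, $Y$, $\cE$, $V_\tr$ and $C_NV$ by $\Op(L^{-1/2})$. All of these are $\Op(1)$, so \eqref{final} follows.

Recall that $L=N/C_N$. For linear $\Phi$, \eqref{final} is \eqref{means}. In particular, centring the variables on the left of \eqref{final} shifts them by $\Op(L^{-1/2})$. After centring they are $L_N(f,I)$ and $\sqrt{C_N}L_N(f,A_j)$, and \eqref{clt} follows.
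\end{proof}

\appendix

\section{Integral form of the expectation and the variances}\label{sec:app}

In \cite[Theorem~2.4]{FCLT} the quantities \eqref{E}--\eqref{V} are written as integrals. The equivalence for the variances is noted in \cite{FCLT}, and we include the computation for completeness. The individual coefficients are
\begin{gather*}
2t_1=\av{xf}_{1/\scl},\qquad2t_2=\av{(x^2-2)f}_{1/\scl},\qquad2t_4=\av{(x^4-4x^2+2)f}_{1/\scl},\\
u_0=\av f_\scl,\qquad u_1=\av{xf}_\scl,\qquad u_2=\av{(x^2-1)f}_\scl.
\end{gather*}
Put $s_x:=\sqrt{4-x^2}$. For $\abs\sigma<1$, and with integrals over $[-2,2]^2$, the series are
\begin{align*}
\sum_{k\ge1}\sigma^kt_{2k}&=-\frac12\av[\Big]{f\Bigl(1-\frac{1-\sigma^2}{(1+\sigma)^2-\sigma x^2}\Bigr)}_{1/\scl},\\
\sum_{k\ge1}kt_k^2&=\frac1{4\pi^2}\iint\Bigl(\frac{f(x)-f(y)}{x-y}\Bigr)^2\frac{4-xy}{s_xs_y}\dif x\dif y,\\
\sum_{k\ge1}k\sigma^kt_k^2&=\frac1{4\pi^2}\iint f(x)f(y)\,\partial_x\partial_y\log\frac{(x-\sigma y)^2+(s_x+\sigma s_y)^2}{(x-\sigma y)^2+(s_x-\sigma s_y)^2}\dif x\dif y,\\
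\sum_{k\ge1}u_k^2&=\av{f^2}_\scl-\av f_\scl^2,\\
\sum_{k\ge1}\sigma^ku_k^2&=\frac1{4\pi^2}\iint\frac{f(x)f(y)\,(1-\sigma^2)s_xs_y}{(1-\sigma^2)^2-\sigma(1+\sigma^2)xy+\sigma^2(x^2+y^2)}\dif x\dif y-\av f_\scl^2.
\end{align*}
In the notation of \cite{FCLT} these are $-E_\tr/2$, $V_\tr^1$, $V_\tr^2$, $V_\rd^1$ and $V_\rd^2$.

To verify them, substitute $x=2\cos\theta$ and $y=2\cos\phi$. The first and the last identity follow from
\[
1+2\sum_{k\ge1}\sigma^k\cos k\alpha=\frac{1-\sigma^2}{1-2\sigma\cos\alpha+\sigma^2},
\]
taken at $\alpha=2\theta$ and at $\alpha=\theta\pm\phi$, respectively. The fourth is Parseval's identity. In the third, the logarithm equals $4\sum_{k\ge1}k^{-1}\sigma^k\sin k\theta\sin k\phi$. The second is the Douglas formula for the $\dot H^{1/2}$ norm of $f(2\cos\theta)$ on the circle, combined with
\[
\frac1{\abs{e^{\ii\theta}-e^{\ii\phi}}^2}+\frac1{\abs{e^{\ii\theta}-e^{-\ii\phi}}^2}=\frac{4-xy}{(x-y)^2}.
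\]
Since $\norm f_*<\infty$, all the series are continuous in $\sigma\in[-1,1]$. So at $\sigma=\pm1$ they agree with the values that \cite{FCLT} defines by continuity.

\end{document}
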